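\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage[top=1.3in, bottom=1.3in, left=1.3in, right=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Spec}{\mathrm{Spec}}

\begin{document}

\title[Hilbert schemes of points and rational double points]{A short proof of the irreducibility of Hilbert schemes of points on surfaces with rational double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

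\keywords{Hilbert scheme of points, smoothability, rational double points, Hilbert-Burch theorem}

\begin{abstract}
We give a short proof of Zheng's theorem that the Hilbert scheme of $d$ points on a surface with rational double points is irreducible of dimension $2d$. One computation with characters and one perturbation of a matrix move any finite subscheme into the smooth locus.
\end{abstract}
\maketitle

The aim of this article is to explain, as simply as possible, why rational double points do not create extra components in the Hilbert scheme of points of a complex surface $X$.

For a smooth surface, $\Hilb^d(X)$ is irreducible by a theorem of Fogarty (\cite{F68}). For a singular surface it can be reducible (\cite{MP13}). Zheng established irreducibility for rational double points by deforming the syzygy module of a finite subscheme to a free module, through a study of extensions of reflexive modules for each $ADE$ type (\cite{Z17}). Craw, Gammelgaard, Gyenge and Szendr\H{o}i gave a second approach, uniform in the type (\cite{CGGS}). They identify $\Hilb^d(\CC^2/G)_{\mathrm{red}}$ with a Nakajima quiver variety for a non-generic stability parameter, and then appeal to the irreducibility of quiver varieties. Craw and Yamagishi report a gap in one lemma of that paper, found by Zhou. They identify the principal component with the quiver variety by another method, and prove that $\Hilb^d(X)_{\mathrm{red}}$ is normal (\cite{CY26}). Here we reprove Zheng's theorem in full.

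\begin{maintheorem}[Theorem \ref{main}]
Let $X$ be a normal quasi-projective surface all of whose singular points are rational double points. Then $\Hilb^d(X)$ is irreducible of dimension $2d$ for every $d \geq 1$.
\end{maintheorem}

The proof has two steps. Write the completed local ring of a singular point as $R = S^G$, where $S = \CC[[u, v]]$ and $G \leq \mathrm{SL}(2, \CC)$ is finite, and let $I \subset R$ be an ideal of colength $d$. First, among the $G$-stable ideals $J \subset S$ with $J^G = I$, we take one for which the representation $S/J$ is closest to $\CC[G]^{\oplus d}$. An inner product of characters shows that the two representations are then isomorphic. Second, this forces the Hilbert-Burch matrix of $J$ to consist of an equivariant endomorphism and one more row. Adding $t$ times the identity to the endomorphism moves the whole subscheme off the singular point. The argument needs no case distinction, no classification of reflexive modules, no quiver varieties, and no knowledge of the geometry of equivariant Hilbert schemes.

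Several ingredients come from earlier work. The map $J \mapsto J^G$ on ideals with quotient $\CC[G]^{\oplus d}$ is central to \cite{CGGS}, and the statement of our first step is implied by Theorem 1.1 there. A comparison of dimension vectors with that of $\CC[G]^{\oplus d}$ occurs in the appendix of the same paper. Changing an ideal by one irreducible representation is the operation behind Nakajima's Hecke correspondences (\cite{N98}), and the positivity we use is the one that underlies the McKay correspondence (see \cite{St85}). Deforming a codimension two subscheme through its matrix is classical (\cite{Sc77}), and Zheng adds $t$ times the identity in the case where $I$ has finite projective dimension over $R$ (\cite[Theorem 2.4]{Z17}). Our contribution is the direct proof of the first step, and the observation that it makes this perturbation available, over $S$, for every $I$.

Section 1 lists the classical facts we assume and describes resolutions of $G$-stable ideals. The two steps are carried out in Section 2, and the theorem is deduced in Section 3. Section 4 illustrates the construction and shows where it fails for the cone over a twisted cubic.

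\section{Preliminaries}

We work over $\CC$. Surfaces are irreducible by convention.

\subsection{Definitions and background}

For a quasi-projective scheme $X$, the Hilbert scheme $\Hilb^d(X)$ is the quasi-projective scheme whose $D$-valued points are the closed subschemes of $X \times D$ that are finite and flat of degree $d$ over $D$. If $U \subset X$ is open, then $\Hilb^d(U)$ is open in $\Hilb^d(X)$. Beyond basic commutative algebra and character theory, the proof uses three classical results.

\begin{itemize}
\item[1.] (Fogarty, \cite{F68}.) If $U$ is a smooth quasi-projective surface, then $\Hilb^d(U)$ is irreducible of dimension $2d$.
\item[2.] (See \cite{D79}.) The completed local ring of a rational double point is isomorphic to $\CC[[u, v]]^G$ for a finite subgroup $G \leq \mathrm{SL}(2, \CC)$ acting linearly.
\item[3.] (Hilbert-Burch, \cite[Theorem 20.15]{E95}.) Let $\phi$ be an $(r + 1) \times r$ matrix over a regular local ring $P$, and let $I_r(\phi)$ be its ideal of $r \times r$ minors. If there is an exact sequence
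\[
0 \to P^{\oplus r} \xrightarrow{\phi} P^{\oplus r + 1} \to J \to 0
\]
with $J$ an ideal of height $2$, then $J = I_r(\phi)$. Conversely, if $I_r(\phi)$ has height at least $2$, then there is such an exact sequence with $J = I_r(\phi)$.
\end{itemize}

\subsection{Equivariant resolutions}

Let $V$ be the vector space with basis $u, v$, and let $G \leq \mathrm{GL}(V)$ be a finite group. Put $S = \CC[[u, v]]$ and $R = S^G$, with maximal ideals $\mm$ and $\nn = \mm^G$. Recall that $S$ is a finite $R$-module and that taking $G$-invariants is exact. We write $\chi_M$ for the character of a representation $M$, and set
\[
\langle a, b \rangle = \frac{1}{|G|} \sum_{g \in G} a(g) \overline{b(g)}, \qquad \Delta = 1 - \chi_V + \chi_{\wedge^2 V}.
\]
Thus $\Delta(g) = \det(1 - g)$. Since $\Delta(1) = 0$ and $\chi_{\CC[G]}(g) = 0$ for $g \neq 1$, we have
\begin{equation}\label{regular}
\Delta \cdot \chi_{\CC[G]} = 0.
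\end{equation}

\begin{lemma}\label{resolution}
Suppose $J \subsetneq S$ is a $G$-stable ideal of finite colength. Put $A = \wedge^2 V \otimes \big((J : \mm)/J\big)$ and $B = J/\mm J$. Then there is a $G$-equivariant exact sequence
\[
0 \to S \otimes A \xrightarrow{\phi} S \otimes B \to J \to 0
\]
in which $\phi$ has entries in $\mm$, and
\begin{equation}\label{euler}
\Delta \cdot \chi_{S/J} = 1 - \chi_B + \chi_A.
\end{equation}
\end{lemma}
\begin{proof}
An equivariant linear section of $J \to B$ gives a surjection $S \otimes B \to J$. Its kernel $K$ lies in $\mm \otimes B$, and is free because $S$ is regular of dimension $2$. An equivariant section of $K \to K/\mm K$ identifies $K$ with $S \otimes (K/\mm K)$. Hence the representations $\mathrm{Tor}_i^S(S/J, \CC)$ for $i = 0, 1, 2$ are $\CC$, $B$ and $K/\mm K$. They are also the homology of the Koszul complex
\[
0 \to \wedge^2 V \otimes S/J \to V \otimes S/J \to S/J \to 0,
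\]
whose homology at the left end is $A$. So $K/\mm K \cong A$, and the alternating sum of characters gives (\ref{euler}).
\end{proof}

\section{Lifts of ideals and their deformations}

In this section $I \subset R$ is an ideal of finite colength $d \geq 1$.

\begin{defn}
A \textit{lift} of $I$ is a $G$-stable ideal $J \subset S$ with $J^G = I$. It is \textit{balanced} if $S/J \cong \CC[G]^{\oplus d}$ as a representation of $G$.
\end{defn}

Averaging over $G$ shows that $IS$ is a lift. Every lift $J$ is a proper ideal containing $IS$, so it has finite colength, and $(S/J)^G = R/I$.

\begin{prop}\label{lift}
If $G \leq \mathrm{SL}(V)$, then $I$ has a balanced lift.
\end{prop}
\begin{proof}
For a lift $J$, write
\[
e = \chi_{S/J} - d\,\chi_{\CC[G]} = \sum_{\rho} e_\rho \chi_\rho, \qquad e_\rho \in \mathbb{Z},
\]
where $\rho$ runs over the irreducible representations. The trivial representation has coefficient $\langle 1, e \rangle = \dim R/I - d = 0$. Choose $J$ so that $\sum_\rho |e_\rho|$ is minimal, and let $A$ and $B$ be as in Lemma \ref{resolution}. As $\wedge^2 V$ is trivial, $A \cong (J : \mm)/J$.

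Suppose some $\rho$ with $e_\rho > 0$ occurs in $A$. Then there is a $G$-stable subspace $J \subset J' \subset (J : \mm)$ with $J'/J \cong \rho$. Similarly, if some $\rho$ with $e_\rho < 0$ occurs in $B$, there is a $G$-stable subspace $\mm J \subset J' \subset J$ with $J/J' \cong \rho$. In either case $\mm J' \subset J'$, so $J'$ is an ideal, and it is a lift of $I$ because $\rho$ is nontrivial. Replacing $J$ by $J'$ lowers $|e_\rho|$ by one and leaves the other coefficients unchanged, contrary to minimality. Therefore $\langle \chi_A, e \rangle \leq 0 \leq \langle \chi_B, e \rangle$. By (\ref{regular}) and (\ref{euler}),
\[
\frac{1}{|G|} \sum_{g \in G} \Delta(g)\, |e(g)|^2 = \langle \Delta e, e \rangle = \langle 1, e \rangle - \langle \chi_B, e \rangle + \langle \chi_A, e \rangle \leq 0.
\]
An element $g \neq 1$ has eigenvalues $\lambda, \bar{\lambda}$ with $\lambda \neq 1$, so $\Delta(g) = |1 - \lambda|^2 > 0$. Hence $e(g) = 0$ for all $g \neq 1$. Now $\langle 1, e \rangle = 0$ gives $e(1) = 0$ as well, and $J$ is balanced.
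\end{proof}

The second step holds for any finite $G \leq \mathrm{GL}(V)$. We let $G$ act trivially on a new variable $t$.

\begin{prop}\label{move}
Suppose $I$ has a balanced lift. Then $R[[t]]$ has a quotient ring $W$, free of rank $d$ over $\CC[[t]]$, such that $W/tW = R/I$ and $t^r \in \nn W$ for some $r$.
\end{prop}
\begin{proof}
Apply Lemma \ref{resolution} to a balanced lift $J$, and put $r = \dim A$. By (\ref{regular}) and (\ref{euler}) we have $\chi_B = \chi_A + 1$, so we may identify $B$ with $A \oplus \CC$ as a representation. The components of $\phi$ are then equivariant maps $\alpha: S \otimes A \to S \otimes A$ and $\beta: S \otimes A \to S$. Define
\[
\phi_t = \begin{bmatrix} \alpha + t \cdot \mathrm{Id} \\ \beta \end{bmatrix}, \qquad T = S[[t]]/I_r(\phi_t), \qquad W = T^G.
\]
Here $I_r(\phi_t)$ is $G$-stable because $\phi_t$ is equivariant: applying $g \in G$ to its entries amounts to multiplying it on both sides by invertible constant matrices.

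By Hilbert-Burch, $T/tT = S/I_r(\phi) = S/J$, which has finite length. So the complete local ring $T$ is finite over $\CC[[t]]$, and $I_r(\phi_t)$ has height at least $2$. By the converse part of Hilbert-Burch, $T$ has projective dimension at most $2$ over $S[[t]]$, and therefore positive depth by the Auslander-Buchsbaum formula. The only prime of $T$ containing $t$ is the maximal ideal, so $t$ is a nonzerodivisor and $T$ is free over $\CC[[t]]$. Its direct summand $W$ is then free as well. By exactness of invariants, $W$ is a quotient of $R[[t]]$ and $W/tW = (S/J)^G = R/I$. In particular $W$ has rank $d$.

Finally, consider the minor $\det(\alpha + t \cdot \mathrm{Id}) = t^r + c_1 t^{r - 1} + \dots + c_r$. The $c_i$ lie in $\mm$ because the entries of $\alpha$ do. They are $G$-invariant because applying $g \in G$ to the entries of $\alpha$ conjugates $\alpha$. So $c_i \in \nn$, and the vanishing of this minor in $W$ gives $t^r \in \nn W$.
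\end{proof}

\section{Irreducibility of the Hilbert scheme of points}

\begin{theorem}\label{main}
Let $X$ be a normal quasi-projective surface all of whose singular points are rational double points. Then $\Hilb^d(X)$ is irreducible of dimension $2d$ for every $d \geq 1$.
\end{theorem}
\begin{proof}
Let $X^0$ be the smooth locus of $X$. By Fogarty's theorem it suffices to show that every closed point $[Z]$ of $\Hilb^d(X)$ lies in the closure of the open subset $\Hilb^d(X^0)$. Put $D = \Spec\, \CC[[t]]$. We construct a closed subscheme of $X \times D$, finite and flat over $D$, with special fiber $Z$ and with generic fiber contained in $X^0 \times D$.

Such families for the different connected components of $Z$ are automatically disjoint, since the intersection of two of them is finite over $D$ with empty special fiber. So we may assume that $Z$ is supported at one point $p$. If $p \in X^0$, we take the constant family.

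Otherwise, let $U$ be an affine neighborhood of $p$ containing no other singular point, and identify $\widehat{\mathcal{O}}_{X, p}$ with $R = S^G$ for a finite group $G \leq \mathrm{SL}(V)$. Let $I \subset R$ be the ideal of $Z$, and let $W$ be the ring given by Propositions \ref{lift} and \ref{move}. The map $\mathcal{O}(U) \otimes \CC[[t]] \to W$ is surjective modulo $t$, hence surjective by Nakayama's lemma over $\CC[[t]]$. Thus $\Spec\, W$ is a closed subscheme of $U \times D$, finite and flat over $D$, with special fiber $Z$. Being finite over $D$, it is also closed in $X \times D$. The ideal of $p$ generates the ideal $\nn W$ of $W$, which contains a power of $t$. So the generic fiber misses $\{p\} \times D$, and lies in $X^0 \times D$.
\end{proof}

\section{Examples}

Nothing in this section is needed for the proof.

\begin{eg}
Let $G = \{\pm 1\}$, so that $R = \CC[[u^2, uv, v^2]]$ is the quadric cone, and let $I = \nn$. This ideal has infinite projective dimension over $R$. The quotient $S/IS = S/\mm^2$ has one copy of the sign representation too many. Removing a copy from the socle gives the balanced lift $J = \langle u^2, v \rangle$, with $\alpha = -u^2$ and $\beta = v$. Then $I_1(\phi_t) = \langle t - u^2, v \rangle$, and the vertex moves along the ruling $(u^2, uv, v^2) = (t, 0, 0)$.
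\end{eg}

\begin{eg}\label{cubic}
Proposition \ref{lift} can fail when $G \not\leq \mathrm{SL}(V)$. Let $G$ be the group of scalars of order $3$. Then $R$ is the cone over the twisted cubic, with coordinates $(x, y, z, w) = (u^3, u^2v, uv^2, v^3)$. For $I = \langle x^2, y^2, z^2, w^2 \rangle$, the Hilbert function of $S/IS$ is $(1, 2, 3, 4, 5, 6, 3)$. The three characters of $G$ therefore occur with multiplicities $8$, $7$ and $9$, and $d = 8$. Since every lift contains $IS$, none is balanced. In fact
\[
R/I = \CC[x, y, z, w]/\langle x^2, xz, z^2, y^2, yw, w^2, xw - yz \rangle
\]
is, after a linear change of variables, the non-smoothable algebra of \cite[Section 5]{CEVV}. So the Hilbert scheme of $8$ points on this cone is reducible.
\end{eg}

\begin{rmk}
The reducibility in Example \ref{cubic} is stated in \cite[Proposition 5.3]{Z17}, using the colength $8$ ideal $\langle x^2, xy, zw, w^2 \rangle$. We changed the ideal because that one is smoothable. Indeed, it has the balanced lift $\langle u^5, u^4v^3, uv^5, v^6 \rangle$, with Hilbert function $(1, 2, 3, 4, 5, 5, 3, 1)$, so Proposition \ref{move} moves it into the smooth locus.
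\end{rmk}

\begin{thebibliography}{CGGS}

\bibitem[CEVV]{CEVV}
D. Cartwright, D. Erman, M. Velasco, B. Viray. Hilbert schemes of 8 points. \textit{Algebra and Number Theory}, 3, 763-795, 2009.

\bibitem[CGGS]{CGGS}
A. Craw, S. Gammelgaard, \'A. Gyenge, B. Szendr\H{o}i. Punctual Hilbert schemes for Kleinian singularities as quiver varieties. \textit{Algebraic Geometry}, 8, 680-704, 2021. arXiv:1910.13420.

\bibitem[CY26]{CY26}
A. Craw, R. Yamagishi. Hilbert schemes of points on canonical surfaces. arXiv:2607.08913.

\bibitem[D79]{D79}
A. Durfee. Fifteen characterizations of rational double points and simple critical points. \textit{Enseign. Math.}, 25, 131-163, 1979.

\bibitem[E95]{E95}
D. Eisenbud. \textit{Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Mathematics, Vol. 150, Springer, 1995.

\bibitem[F68]{F68}
J. Fogarty. Algebraic families on an algebraic surface. \textit{Amer. J. Math.}, 90, 511-521, 1968.

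\bibitem[MP13]{MP13}
R. Mir\'o-Roig, J. Pons-Llopis. Reducibility of punctual Hilbert schemes of cone varieties. \textit{Communications in Algebra}, 41, 1776-1780, 2013.

\bibitem[N98]{N98}
H. Nakajima. Quiver varieties and Kac-Moody algebras. \textit{Duke Math. J.}, 91, 515-560, 1998.

\bibitem[Sc77]{Sc77}
M. Schaps. Deformations of Cohen-Macaulay schemes of codimension 2 and non-singular deformations of space curves. \textit{Amer. J. Math.}, 99, 669-685, 1977.

\bibitem[St85]{St85}
R. Steinberg. Finite subgroups of $\mathrm{SU}_2$, Dynkin diagrams and affine Coxeter elements. \textit{Pacific J. Math.}, 118, 587-598, 1985.

\bibitem[Z17]{Z17}
X. Zheng. The Hilbert schemes of points on surfaces with rational double point singularities. arXiv:1701.02435, version of January 2017.

\end{thebibliography}

\end{document}
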